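# A Lipschitz Metric with Linear Growth for Periodic Solutions of the Camassa-Holm Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two spatially periodic conservative solutions of the Camassa-Holm equation satisfy $\|u(t)-v(t)\|_{L^2}\le(1+320\,m|t|)\,\|u(0)-v(0)\|_{H^1}$, where $m$ bounds the $H^1$ norm of the data on unit intervals. The estimate is independent of the period and extends to nondecaying data on the line. It yields a new distance for which the factor $e^{C|t|}$ in the stability theorem of Bressan and Fonte is replaced by $1+|t|$. We show that this rate is optimal, and that the original transportation distance does grow exponentially. The proof is based on an exact formula for the linearized flow.

## 1 - Introduction

We consider the Camassa-Holm equation [CH] in the nonlocal form
$$u_t+uu_x+P_x=0,\qquad P=\tfrac12e^{-|x|}*\big(u^2+\tfrac12u_x^2\big).\tag{1.1}$$
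Solutions may break in finite time, and energy may then concentrate on a null set. A *conservative* solution retains this energy. It comes with a weakly continuous family of measures $\mu_t$, having density $u^2+u_x^2$ for a.e. $t$, such that
$$\partial_t\mu+\partial_x(u\mu)=\partial_x(u^3-2uP).\tag{1.2}$$

Bressan and Fonte [BF] constructed such a solution for all $1$-periodic data $\bar u\in H^1$. They proved that it is unique among those for which $t\mapsto u(t)$ is Lipschitz into $L^2$ and $C^1$ into $L^p$, $p<2$. Their main estimate concerns a distance $J$, defined by optimal transportation, which satisfies
$$C^{-1}\|u-v\|_{L^1}\le J(u,v)\le C\|u-v\|_{H^1},\tag{1.3}$$
$$J(u(t),\bar u)\le C|t|,\qquad J(u(t),v(t))\le e^{C|t|}J(\bar u,\bar v)\tag{1.4}$$
for a.e. $t$, with $C$ uniform on bounded sets of $H^1$. Constructions by characteristics were given in [BC], [HR], [Le], and uniqueness on the line was proved in [BCZ]. Further Lipschitz metrics appear in [GHR1], [GHR2], [CGH]. All of them carry an exponential factor, so they control a perturbation of size $\varepsilon$ only for times of order $|\ln\varepsilon|$.

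Integrability suggests that the correct time scale is $1/\varepsilon$. Spectral descriptions of the periodic flow are available for positive momentum [CM] and for multi-peakons [EK]. To our knowledge, they have not led to a Lipschitz estimate that is uniform on bounded sets of $H^1$. We prove such an estimate here, with the optimal dependence on time.

For functions of period $L$, norms are taken over $Q=[0,L]$. We also set
$$\|f\|_{ul}=\sup_x\|f\|_{H^1(x,x+1)},\qquad d_K(\mu,\nu)=\sup\int_{[0,L[}\psi\,d(\mu-\nu),$$
where the last supremum is over $L$-periodic $\psi\in C^\infty$ with $|\psi|,|\psi'|\le1$. Our results are as follows.

**Theorem 1.** *Let $L>0$, and let $\bar u,\bar v$ be $L$-periodic with $\|\bar u\|_{ul},\|\bar v\|_{ul}\le m$. Let $u,v$ be the corresponding conservative solutions, with energy measures $\mu_t,\nu_t$. Then, for all $t\in\mathbb R$ and an absolute constant $C$,*
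$$\|u(t)-v(t)\|_{L^2}\le\big(1+320\,m|t|\big)\|\bar u-\bar v\|_{H^1},\tag{1.5}$$
$$d_K(\mu_t,\nu_t)\le C\sqrt L\,m\big(1+m|t|\big)\|\bar u-\bar v\|_{H^1}.\tag{1.6}$$

**Theorem 2.** *Let $L=1$. There is a distance $J_*$ on the periodic $H^1$ functions such that*
$$\|u-v\|_{L^2}\le J_*(u,v)\le C\|u-v\|_{H^1},$$
*and such that conservative solutions satisfy, for a.e. $t$,*
$$J_*(u(t),\bar u)\le C|t|,\qquad J_*(u(t),v(t))\le(1+|t|)\,J_*(\bar u,\bar v).$$
*The constant $C$ is uniform on bounded sets of $H^1$.*

The rate cannot be lowered, and a change of distance is necessary. Let $\varphi$ be the $1$-periodic peakon, $\varphi(x)=\cosh(x-\frac12)/\cosh\frac12$ on $[0,1]$.

**Theorem 3.** *Let $u(t,x)=\varphi(x-t)$. There are $c,\kappa>0$ such that, for every $t>0$, as $\bar v\to\varphi$ in $H^1$,*
$$\limsup\frac{\|u(t)-v(t)\|_{L^1}}{\|\varphi-\bar v\|_{H^1}}\ge c(1+t),\qquad\limsup\frac{J(u(t),v(t))}{J(\varphi,\bar v)}\ge c(e^{\kappa t}-1).\tag{1.7}$$
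*Hence no distance satisfying (1.3) has a growth factor $o(t)$, and the exponential in (1.4) is necessary for $J$.*

Our starting point is a Lax equation along characteristics, valid for all $H^1$ data and across breaking times. It combines two known ideas. One is the square root of the Jacobian of the characteristic flow, used by Lee [Le] following Lenells. The other is the interpretation of (1.1) as a Toda flow on semiseparable kernels, due to Ragnisco and Bruschi [RB] for peakons and to Li [Li] for positive momentum. The main step is Lemma 4. It expresses a first order perturbation of $u$ through time integrals of quantities that are transported isometrically by the Lax flow.

The paper is organized as follows. Section 2 introduces the Lax equation and Section 3 derives the formula for perturbations. Its terms are estimated in Section 4. Theorems 1 and 2 are proved in Section 5, where as a corollary we extend (1.5) to nondecaying data on the line. Theorem 3 is proved in Section 6.

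## 2 - Characteristics and a Lax pair

Let $\mathcal X$ be the Banach space of pairs $(\chi,\phi)$ such that $e^{-\xi/2}\chi$ and $e^{\xi/2}\phi$ are uniformly bounded in $L^2(i,i+1)$, $i\in\mathbb Z$. Let $\mathcal X_L$ be the subspace where these two functions are $L$-periodic. Setting
$$A(\xi)=\int_{-\infty}^\xi\chi^2,\qquad N(\xi)=\int_\xi^\infty\phi^2,\qquad I(\xi)=\int_{-\infty}^\xi A\chi\phi,$$
we study the Cauchy problem
$$\chi_t=\tfrac12A\phi,\quad\phi_t=-\tfrac12N\chi,\qquad\chi(0)=e^{\xi/2},\quad\phi(0)=e^{-\xi/2}(\bar u+\bar u_x).\tag{2.1}$$
The vector field is a continuous cubic polynomial on $\mathcal X$ and preserves $\mathcal X_L$. Hence there is a unique local solution, depending smoothly on the data. Notice that $A_t=I$.

We identify integral operators on $L^2(\mathbb R)$ with their kernels, and define
$$K(\xi,\eta)=\phi(\xi)\chi(\eta)\mathbf 1_{\xi>\eta},\qquad T=K+K^*,\qquad B=\tfrac14(K-K^*).$$
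The weighted Hardy inequality [Mu] states that any kernel of the form of $K$ satisfies
$$\|K\|\le2\sup_\xi\sqrt{A(\xi)N(\xi)}.\tag{2.2}$$
For each $\xi$ we shall use the vectors $E=\chi\mathbf 1_{]-\infty,\xi[}$ and $D=\phi\mathbf 1_{]\xi,\infty[}$, whose squared norms are $A(\xi)$ and $N(\xi)$. The rows of $T$ and $B$ are
$$T(\xi,\cdot)=\phi(\xi)E+\chi(\xi)D,\qquad4B(\xi,\cdot)=\phi(\xi)E-\chi(\xi)D.\tag{2.3}$$

**Lemma 1.** *If $\|\bar u\|_{ul}\le m$, the solution of (2.1) is global and $T_t=[B,T]$. The norm $M=\|T\|$ is constant in time, and*
$$M\le10m,\qquad|I|\le\tfrac12MA,\qquad AN\le M^2,\qquad\|K\|\le2M.\tag{2.4}$$

**Proof.** For $\xi>\eta$, the kernels of $KK^*$ and $K^*K$ are $\phi(\xi)\phi(\eta)A(\eta)$ and $N(\xi)\chi(\xi)\chi(\eta)$. Thus (2.1) gives $T_t=\frac12[K,K^*]=[B,T]$. The solution of $W_t=BW$, $W(0)=\mathrm{Id}$, is orthogonal, and $T(t)=WT(0)W^*$.

Since $\int_i^{i+1}(\bar u+\bar u_x)^2\le2m^2$ for all $i\in\mathbb Z$, at time zero we have
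$$AN=\int_\xi^\infty e^{\xi-\eta}(\bar u+\bar u_x)^2\,d\eta\le6m^2.$$
By (2.2), $M\le4\sqrt6\,m\le10m$. The other bounds follow from $\langle E,TE\rangle=2I$, from $TE=A(\xi)D$ on $]\xi,\infty[$, and from (2.2).

Finally, $A_t=I$ yields $|\ln A-\xi|\le M|t|/2$. So $e^{-\xi}A$ and $e^\xi N$ remain bounded for bounded $t$, and they control the norm in $\mathcal X$. ∎

We now introduce
$$y=\ln A,\qquad U=I/A,\qquad\alpha=\chi/\sqrt A,\qquad\beta=\sqrt A\,\phi-U\alpha.$$
Then $y(0,\xi)=\xi$ and $U(0,\xi)=\bar u(\xi)$, while
$$y_\xi=\alpha^2,\qquad U_\xi=\alpha\beta,\qquad|U|\le M/2,\qquad|y-\xi|\le M|t|/2.\tag{2.5}$$
With $\omega=U^2\alpha^2+\frac12\beta^2$, let
$$P_+=\int_\xi^\infty e^{y(\xi)-y(\eta)}\omega\,d\eta,\qquad P_-=\int_{-\infty}^\xi e^{y(\eta)-y(\xi)}\omega\,d\eta.$$

**Lemma 2.** *One has*
$$y_t=U,\quad U_t=\tfrac12(P_--P_+),\quad\alpha_t=\tfrac12\beta,\quad\beta_t=\big(U^2-\tfrac12(P_++P_-)\big)\alpha.\tag{2.6}$$
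*The formula $u(t,y(t,\xi))=U(t,\xi)$ defines a conservative solution with data $\bar u$. Its energy measure $\mu_t$ is the push-forward of $(U^2\alpha^2+\beta^2)\,d\xi$ by $y(t,\cdot)$. For $1$-periodic data this is the solution of [BF].*

**Proof. 1.** The equations for $y$ and $\alpha$ follow from $A_t=I$. Put $\gamma=\sqrt A\,\phi=\beta+U\alpha$. Expanding both sides, one checks that
$$\gamma^2=2\omega+e^y(e^{-y}U^2)_\xi,\qquad U\alpha\gamma+\tfrac14\gamma^2=\tfrac12\omega+\tfrac34e^{-y}(e^yU^2)_\xi.$$
The first identity gives $AN=2P_+-U^2$. By (2.1), an integration by parts, and the second identity,
$$I_t=\int_{-\infty}^\xi\big(I\chi\phi+\tfrac14A^2\phi^2\big)-\tfrac14A^2N=A\big(U^2+\tfrac12(P_--P_+)\big).$$
This gives the equation for $U$. The one for $\beta$ follows from $\gamma_t=\frac12U\gamma-\frac12AN\alpha$.

**2.** The system (2.6) is the usual characteristic system for conservative solutions, in the variables of [Le]. We recall the verification. By (2.5), $u(t)$ is well defined and locally in $H^1$, with $u_x(y)=\beta/\alpha$ where $\alpha\ne0$. For a.e. $\xi$, the pair $(\alpha,\beta)$ is a nonzero solution of a linear ODE, so the zeros of $\alpha(\cdot,\xi)$ are isolated. By Fubini's theorem, for a.e. $t$ we have $\alpha\ne0$ a.e. At such times $\mu_t$ has density $u^2+u_x^2$, and $\frac12(P_+\pm P_-)$ are the values of $P$ and $P_x$ at $y$.

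If $F,y$ depend on a parameter $s$ and $\psi$ is a test function, then
$$\frac d{ds}\int F\,\psi(y)\,y_\xi\,d\xi=\int\psi(y)\,(y_\xi F_s-F_\xi y_s)\,d\xi.\tag{2.7}$$
Taking $s=t$ and $F=U$ we obtain (1.1). The law (1.2) follows from
$$(U^2\alpha^2+\beta^2)_t=\big(U^3-U(P_++P_-)\big)_\xi.$$

In the periodic case, $u_t=-uu_x-P_x$ is bounded in $L^2$. It is continuous into $L^p$ for $1<p<2$, because $u_x$ and $\mu_t$ are weakly continuous and $\int|u_x|^pdx=\int|\beta|^p|\alpha|^{2-p}d\xi$ is continuous in $t$. The uniqueness theorem of [BF] therefore applies. ∎

From now on, "conservative solution" means the solution given by Lemma 2.

## 3 - A formula for first order perturbations

Fix $L$-periodic data $\bar u+\theta\bar w$, and write $\delta=\partial/\partial\theta$. With $\varrho_0=\bar w+\bar w_x$, we have
$$\delta\chi_t=\tfrac12(A\,\delta\phi+\phi\,\delta A),\qquad\delta\phi_t=-\tfrac12(N\delta\chi+\chi\,\delta N),\tag{3.1}$$
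with $\delta\chi(0)=0$ and $\delta\phi(0)=e^{-\xi/2}\varrho_0$.

Let $\mathcal K$ be the Hilbert space of real kernels with $Y(\xi+L,\eta+L)=Y(\xi,\eta)$ and finite norm $\|Y\|_2$, defined by the inner product
$$(Y,G)=\int_Q\int_{\mathbb R}Y(\xi,\eta)G(\xi,\eta)\,d\eta\,d\xi.$$
Transposition is an isometry of $\mathcal K$. A bounded operator $O$ that commutes with the shift by $L$ acts on $\mathcal K$ from the left and from the right, with norm at most $\|O\|$. Bounded operators are dense in $\mathcal K$.

For $Y\in\mathcal K$, let $Y_+$ and $Y_-$ be its parts supported on $\xi>\eta$ and $\xi<\eta$. Set $RY=Y_+-Y_-$, so that $B=\frac14RT$. Define
$$Y^\flat(\xi)=\langle Y(\xi,\cdot),E\rangle,\qquad Y^\sharp(\xi)=\langle Y(\xi,\cdot),D\rangle.$$
Then $(RY)^\flat=Y^\flat$ and $(RY)^\sharp=-Y^\sharp$. Moreover,
$$|Y^\flat|\le\sqrt A\,\|Y_+(\xi,\cdot)\|,\qquad|Y^\sharp|\le\sqrt N\,\|Y_-(\xi,\cdot)\|.\tag{3.2}$$

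For symmetric $Y$ we also use the functions of $\xi$
$$p_Y=\langle E,YE\rangle,\qquad q_Y=\langle D,YD\rangle,\qquad\sigma_Y=\langle E,YD\rangle.$$
The defining integrals converge, since $E$ and $D$ decay exponentially. Differentiating, and using (2.3), we find
$$\partial_\xi p_Y=2\chi Y^\flat,\qquad\partial_\xi q_Y=-2\phi Y^\sharp,\qquad\partial_\xi\sigma_Y=\chi Y^\sharp-\phi Y^\flat,\tag{3.3}$$
$$(TY)^\flat=\phi\,p_Y+\chi\,\sigma_Y,\qquad(TY)^\sharp=\phi\,\sigma_Y+\chi\,q_Y.\tag{3.4}$$

For $(a,b)\in\mathcal X_L$, let $\mathcal S(a,b)\in\mathcal K$ be the symmetric kernel equal to $\phi(\xi)a(\eta)+b(\xi)\chi(\eta)$ for $\xi>\eta$. In particular, $\delta T=\mathcal S(\delta\chi,\delta\phi)$. With $A_1=\int_{-\infty}^\xi\chi a$ and $N_1=\int_\xi^\infty\phi b$, we have, for symmetric $G$,
$$\mathcal S(a,b)^\flat=Ab+\phi A_1,\quad\mathcal S(a,b)^\sharp=Na+\chi N_1,\quad(\mathcal S(a,b),G)=2\int_Q(aG^\sharp+bG^\flat).\tag{3.5}$$

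Finally, write $\nabla Y=Y_t-[B,Y]$. We call $G$ *transported* if $\nabla G=0$, that is, if $G(t)=WG(0)W^*$. In this case $\|G\|_2$ is constant, and we set
$$\Sigma_G(t,\xi)=\int_0^t\sigma_G(s,\xi)\,ds.$$

The identities (3.6) below are instances of the modified Yang-Baxter equation [S].

**Lemma 3.** *Let $t\mapsto Y(t)\in\mathcal K$ be symmetric and $C^1$, and let $V=\frac12\mathcal S(Y^\flat,-Y^\sharp)$. Then*
$$R[T,Y]-[T,RY]=4V,\qquad\nabla(RY)=R(\nabla Y+V),\tag{3.6}$$
$$\begin{aligned}\partial_tY^\flat&=(\nabla Y)^\flat+\tfrac12\phi\,p_Y-\tfrac12AY^\sharp-\tfrac14[T,Y]^\flat,\\ \partial_tY^\sharp&=(\nabla Y)^\sharp-\tfrac12\chi\,q_Y+\tfrac12NY^\flat+\tfrac14[T,Y]^\sharp.\end{aligned}\tag{3.7}$$

**Proof. 1.** For $\xi>\eta$, the kernel of $[K,Y_-]$ is $\phi(\xi)Y^\flat(\eta)-Y^\sharp(\xi)\chi(\eta)$. Thus $[K,Y_-]_+=2V_+$, while $[K^*,Y_-]_+=0$. Since $Y-RY=2Y_-$, it follows that
$$\big(R[T,Y]-[T,RY]\big)_+=4V_+,\qquad\big(R[B,Y]-[B,RY]\big)_+=V_+.$$
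The first kernel in parentheses is symmetric and the second is antisymmetric. This proves (3.6).

**2.** For fixed $\xi$, (2.1) gives $E_t=\frac12KE-\frac12A(\xi)D$ and $D_t=-\frac12K^*D+\frac12N(\xi)E$. Equivalently,
$$E_t-BE=\tfrac14TE-\tfrac12A(\xi)D,\qquad D_t-BD=-\tfrac14TD+\tfrac12N(\xi)E.$$
Using (2.3) for the rows of $B$, we obtain
$$\partial_tY^\flat=(\nabla Y)^\flat+\tfrac14(\phi p_Y-\chi\sigma_Y)+\tfrac14(YT)^\flat-\tfrac12AY^\sharp,$$
$$\partial_tY^\sharp=(\nabla Y)^\sharp+\tfrac14(\phi\sigma_Y-\chi q_Y)-\tfrac14(YT)^\sharp+\tfrac12NY^\flat.$$
Substituting $YT=TY-[T,Y]$ and using (3.4), we get (3.7). ∎

Define
$$Z(t)=W\,\delta T(0)\,W^*,\qquad\varrho=\varrho_0-\tfrac12\partial_\xi\Sigma_Z.\tag{3.8}$$

**Lemma 4.** *There is a symmetric kernel $X(t)\in\mathcal K$, with $X(0)=0$, such that for every transported symmetric $G\in\mathcal K$,*
$$\frac d{dt}(X,G)=\int_Q\big(\varrho\,\sigma_G+Z^\flat G^\sharp+Z^\sharp G^\flat\big)\,d\xi.\tag{3.9}$$
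*Moreover, with $h=A^{-1}\int_{-\infty}^\xi A\varrho$, $\;g=p_X/A$ and $\zeta=X^\flat/\sqrt A$, one has*
$$y_\xi\,\delta U-U_\xi\,\delta y=\alpha^2\big(h+\tfrac12g\big)-\alpha\zeta,\tag{3.10}$$
$$y_\xi\,\delta(AN)-(AN)_\xi\,\delta y=\phi X^\flat-\chi(X-2Z)^\sharp.\tag{3.11}$$

By (2.7), the left side of (3.10) is $y_\xi$ times the perturbation of $u$ at fixed $x$.

**Proof. 1.** Let $Y$ be the symmetric solution in $\mathcal K$ of the linear ODE
$$\nabla Y=S,\quad Y(0)=0,\qquad\text{where}\quad S=\mathcal S(a,b),\quad a=\delta\chi-\tfrac12Y^\flat,\quad b=\delta\phi+\tfrac12Y^\sharp.$$
No estimate on $Y$ will be needed. Since $S+V=\delta T$, (3.6) gives $\nabla(RY)=4\,\delta B$. Differentiating the Lax equation gives $\nabla\delta T=[\delta B,T]$. Hence $\delta T+\frac14[T,RY]$ is transported, and so it equals $Z$. By (3.6), this says that
$$Z=S+\tfrac14R[T,Y].\tag{3.12}$$

**2.** By (3.3),
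$$\delta A=2A_1+\tfrac12p_Y,\qquad\delta N=2N_1-\tfrac12q_Y.\tag{3.13}$$
Using (3.12) to eliminate $[T,Y]$ from (3.7), we obtain
$$\partial_tY^\flat=2S^\flat-Z^\flat+\tfrac12\phi p_Y-\tfrac12AY^\sharp,\qquad\partial_tY^\sharp=2S^\sharp-Z^\sharp-\tfrac12\chi q_Y+\tfrac12NY^\flat.$$
We combine these with (3.1), (3.5) and (3.13). The terms containing $Y$, $A_1$, $N_1$ cancel, leaving
$$a_t=-\tfrac12Ab+\tfrac12Z^\flat,\qquad b_t=\tfrac12Na-\tfrac12Z^\sharp.\tag{3.14}$$
Therefore $(\phi a+\chi b)_t=\frac12(\phi Z^\flat-\chi Z^\sharp)=-\frac12\partial_\xi\sigma_Z$. Comparing initial values,
$$\phi a+\chi b=\varrho.\tag{3.15}$$

**3.** Set
$$X=Z+\tfrac14(TY+YT)+\mathcal S(a,-b).$$
At $t=0$ we have $Y=0$ and $a=0$, so $X(0)=0$. If $G$ is transported, then $(Z,G)$ is constant, and (3.5) gives
$$\frac d{dt}(X,G)=\frac12\int_Q\big(a\,(TG+GT)^\sharp+b\,(TG+GT)^\flat\big)+2\frac d{dt}\int_Q(aG^\sharp-bG^\flat).$$
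Apply (3.7) to $G$, and then (3.4). The right side becomes
$$\int_Q\Big(2a_tG^\sharp-2b_tG^\flat+a(\phi\sigma_G+NG^\flat)+b(\chi\sigma_G+AG^\sharp)\Big).$$
By (3.14) and (3.15), this is (3.9).

**4.** From (3.12), (3.5), (3.4) and (3.13) we compute
$$\begin{aligned}X^\flat&=\tfrac12(TY)^\flat+2\phi A_1=\phi\,\delta A+\tfrac12\chi\sigma_Y,\\ (X-2Z)^\sharp&=\tfrac12(TY)^\sharp-2\chi N_1=\tfrac12\phi\sigma_Y-\chi\,\delta N.\end{aligned}\tag{3.16}$$
The left side of (3.11) equals $\phi^2\delta A+\chi^2\delta N$, so (3.11) follows.

Next, $\phi\,\delta\chi+\chi\,\delta\phi=\varrho-\frac12\partial_\xi\sigma_Y$. Together with (3.16), this gives
$$\big(\delta I+\tfrac12A\sigma_Y\big)_\xi=\chi X^\flat+A\varrho.$$
Integrating from $-\infty$, we obtain $\delta I+\frac12A\sigma_Y=A(\frac12g+h)$. Since $A=e^y$ and $I=e^yU$,
$$A^2(y_\xi\,\delta U-U_\xi\,\delta y)=\chi^2\delta I-A\chi\phi\,\delta A=\chi^2\big(\delta I+\tfrac12A\sigma_Y\big)-A\chi X^\flat.$$
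This proves (3.10). ∎

## 4 - Estimates along the Lax flow

Since $\varrho$ is itself a time integral, a direct estimate of (3.9) would give quadratic growth. The next lemma removes the extra factor of $t$. The point is that, when $Z$ is a projection, $\partial_\xi\Sigma_Z$ is the increment of a nonnegative conserved density.

**Lemma 5.** *Let $Z,G\in\mathcal K$ be any symmetric, transported, bounded operators, and let $t>0$. Then*
$$\mathcal B(Z,G):=\int_0^t\!\!\int_Q\partial_\xi\Sigma_Z\;\sigma_G\,d\xi\,ds\quad\text{satisfies}\quad|\mathcal B(Z,G)|\le8Mt\,\|Z\|_2\|G\|_2.\tag{4.1}$$
*Moreover, if $\pi$ is either of the measures $d\xi$ and $y_\xi(t,\xi)\,d\xi$ on $Q$, then*
$$\|\Sigma_Z(t)\|_{L^2(\pi)}\le12Mt\,\|Z\|_2.\tag{4.2}$$

**Proof. 1.** Let $\Pi\in\mathcal K$ be a transported orthogonal projection. Put
$$r(s,\xi)=\|\Pi(\xi,\cdot)\|^2\ge0,\qquad n=\|\Pi\|_2^2=\int_Qr\,d\xi.$$
The operator $B$ is skew, and the rows of $\Pi$ lie in its range. Hence, by (2.3) and (3.3),
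$$\partial_sr=2\langle\Pi(\xi,\cdot),B(\xi,\cdot)\rangle=-\tfrac12\partial_\xi\sigma_\Pi.$$
Also $|\sigma_\Pi|\le\sqrt{AN}\le M$. For $0\le s\le t$ we conclude that
$$\|\partial_\xi\Sigma_\Pi(s)\|_{L^1}\le4n,\qquad\|\Sigma_\Pi(s)\|_{L^\infty}\le Mt.\tag{4.3}$$

Let $\Pi'$ be another such projection, with corresponding $r',n'$. Then $|\mathcal B(\Pi,\Pi')|\le4Mtn$. On the other hand, integrating by parts in $\xi$ and then in $s$,
$$\mathcal B(\Pi,\Pi')=2\int_Q\Sigma_\Pi(t)\,r'(t)\,d\xi-2\int_0^t\!\!\int_Q\sigma_\Pi\,r'\,d\xi\,ds.$$
This is bounded by $4Mtn'$. Therefore
$$|\mathcal B(\Pi,\Pi')|\le4Mt\min\{n,n'\}.\tag{4.4}$$

**2.** The vector $\chi(\xi)D$ is a row of $K^*$. The vector $\frac{\chi(\xi)}{A(\xi)}E$ is a row of the kernel $K_0$ obtained from $K$ by replacing $\phi$ with $\chi/A$. Since $\int_\xi^\infty\chi^2/A^2=1/A$, (2.2) gives $\|K_0\|\le2$. Using $\sigma_\Pi=\langle\Pi E,\Pi D\rangle$ and $y_\xi=\chi^2/A$, we get
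$$\int_Q|\sigma_\Pi|\,y_\xi\,d\xi\le\|K_0\Pi\|_2\|K^*\Pi\|_2\le4Mn.$$
By (2.5) and (4.3),
$$\frac d{ds}\int_Q|\Sigma_\Pi|\,y_\xi\,d\xi\le4Mn-\int_QU\,\partial_\xi|\Sigma_\Pi|\,d\xi\le6Mn.$$
Replacing $y_\xi(t)$ by $1$ changes $\int_Q|\Sigma_\Pi(t)|\,y_\xi(t)\,d\xi$ by at most $4n\|y(t)-\xi\|_{L^\infty}\le2Mtn$. Thus, for both choices of $\pi$ and every measurable $F\subset Q$,
$$\int_F|\Sigma_\Pi(t)|\,d\pi\le8Mt\min\{n,\pi(F)\}.\tag{4.5}$$

**3.** We conclude by a real interpolation argument. Assume first that $Z,G\ge0$ as operators. For $\lambda>0$, let $\Pi_\lambda$ be the spectral projection of $Z$ on $]\lambda,\infty[$. It is transported. Put $n(\lambda)=\|\Pi_\lambda\|_2^2$.

We have $\|f(Z)\|_2^2=\int f^2d\tau$, where $\tau$ is the sum of the spectral measures of an orthonormal basis of $L^2(Q)$. It follows that $Z=\int_0^\infty\Pi_\lambda\,d\lambda$, as an improper integral in $\mathcal K$, and that $\|Z\|_2^2=\int_0^\infty2\lambda\,n(\lambda)\,d\lambda$. Define $n'(\lambda)$ from $G$ in the same way.

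For nonincreasing functions $n,n'\ge0$,
$$\iint\min\{n(\lambda),n'(\lambda')\}\,d\lambda\,d\lambda'\le\Big(\int2\lambda\,n\Big)^{1/2}\Big(\int2\lambda\,n'\Big)^{1/2}.\tag{4.6}$$
Indeed, the left side equals $\int_0^\infty|\{n>z\}|\,|\{n'>z\}|\,dz$, and the Cauchy-Schwarz inequality applies.

The map $Z\mapsto\sigma_Z$ is continuous from the symmetric kernels in $\mathcal K$ to $W^{1,1}(Q)$, uniformly on $[0,t]$. So (4.4) and (4.6) give $|\mathcal B(Z,G)|\le4Mt\|Z\|_2\|G\|_2$. Likewise, applying (4.5) and (4.6) to the level sets of a nonnegative function in $L^2(\pi)$ gives $\|\Sigma_Z(t)\|_{L^2(\pi)}\le8Mt\|Z\|_2$.

In general, we split each operator into its positive and negative spectral parts. This costs a factor $\sqrt2$ for each operator, and yields (4.1) and (4.2). ∎

## 5 - Proof of the main theorems

**Proof of Theorem 1.** By the symmetry $u(t,x)\mapsto-u(-t,x)$, we may assume $t>0$. Take $\bar w=\bar v-\bar u$ and $\theta\in[0,1]$, so that $M\le10m$ for all $\theta$. Let $\varepsilon=\|\bar w\|_{H^1}$. Then
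$$\|\varrho_0\|_{L^2}=\varepsilon,\qquad\|Z\|_2=\sqrt2\,\varepsilon.$$

**1.** Let $G\in\mathcal K$ be symmetric, bounded and transported. By (3.2) and (2.4),
$$\int_Q\big(|Z^\flat G^\sharp|+|Z^\sharp G^\flat|\big)\le M\|Z\|_2\|G\|_2.$$
By (3.8),
$$\int_0^t\!\!\int_Q\varrho\,\sigma_G=\int_Q\varrho_0\,\Sigma_G(t)-\tfrac12\mathcal B(Z,G).$$
We integrate (3.9) and apply Lemma 5. Since $G(t)$ ranges over a dense set of symmetric kernels,
$$\|X(t)\|_2\le(12+5\sqrt2)Mt\varepsilon\le20Mt\varepsilon.\tag{5.1}$$

**2.** Let $k(\xi,\eta)=e^{y(\eta)-y(\xi)}\mathbf 1_{\eta<\xi}$, at time $t$. An integration by parts gives
$$h=\int k\,\varrho_0\,d\eta-\tfrac12\Sigma_Z+\tfrac12\int k\,\Sigma_Z\,y_\eta\,d\eta.$$
We have $\int k\,y_\xi\,d\xi=\int k\,y_\eta\,d\eta=1$. By (2.5), also $\int k\,d\eta\le1+Mt$. Schur's test and (4.2) therefore yield
$$\|\alpha h\|_{L^2}\le\sqrt{1+Mt}\;\varepsilon+12\sqrt2\,Mt\varepsilon.\tag{5.2}$$

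**3.** By (3.3), the periodic function $g$ satisfies $g_\xi+\alpha^2g=2\alpha\zeta$. Multiplying by $g$ and integrating, we find $\int_Q\alpha^2g^2=2\int_Q\alpha g\zeta$. Hence, using (3.2),
$$\|\zeta-\tfrac12\alpha g\|_{L^2}\le\|\zeta\|_{L^2}\le\|X\|_2/\sqrt2.\tag{5.3}$$

Let $u^\theta$ be the solution with data $\bar u+\theta\bar w$, and let $\psi$ be smooth and periodic. From (2.7), (3.10) and (5.1)-(5.3),
$$\Big|\frac d{d\theta}\int_Qu^\theta(t)\,\psi\,dx\Big|=\Big|\int_Q\alpha\,\psi(y)\big(\alpha h+\tfrac12\alpha g-\zeta\big)\,d\xi\Big|\le(1+32Mt)\,\varepsilon\,\|\psi\|_{L^2}.$$
Integration over $\theta\in[0,1]$ proves (1.5).

**4.** The energy density in the variable $\xi$ is $U^2\alpha^2+\beta^2=AN\,y_\xi-(AN+U^2)_\xi$. Consequently,
$$\int_{[0,L[}\psi\,d\mu_t=\int_Q(\psi+\psi')(y)\,AN\,y_\xi\,d\xi+\int_Q\psi'\,u^2\,dx.$$
The change in the last integral between $\theta=0$ and $\theta=1$ is controlled by (1.5), since $|u^\theta|\le5m$.

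For the first integral we use (2.7) and (3.11). Notice that
$$\int_QA\phi^2=\|K\|_2^2=\int_QN\chi^2\le LM^2.$$
By (3.2), the right side of (3.11) thus has $L^1$ norm at most $2\sqrt L\,M(\|X\|_2+\|Z\|_2)$. Together with (5.1), this proves (1.6). ∎

**Proof of Theorem 2.** Define
$$J_*(\bar u,\bar v)=\sup_{s\in\mathbb R}\frac{\|u(s)-v(s)\|_{L^2}+d_K(\mu_s,\nu_s)}{1+|s|}.$$
This is finite and bounded by $C\|\bar u-\bar v\|_{H^1}$, by Theorem 1. It is symmetric and satisfies the triangle inequality. The choice $s=0$ gives the lower bound.

For a.e. $t$, both $\mu_t$ and $\nu_t$ are absolutely continuous. By uniqueness, the solutions with data $u(t),v(t)$ are then $u(t+\cdot)$ and $v(t+\cdot)$. The growth estimate follows from $1+|t+s|\le(1+|t|)(1+|s|)$.

Finally, (1.1) and (1.2) show that $s\mapsto(u(s),\mu_s)$ is Lipschitz for the $L^2$ norm and for $d_K$, with a constant depending only on the energy. Hence $J_*(u(t),\bar u)\le C|t|$. ∎

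Since the period does not appear in (1.5), it can be sent to infinity.

**Corollary.** *Let $\|\bar u\|_{ul},\|\bar v\|_{ul}\le m$, with no assumption of periodicity or decay, and let $\bar u-\bar v\in H^1(\mathbb R)$. Then (1.5) holds with both norms taken over $\mathbb R$.*

**Proof.** For $j\in\mathbb N$, restrict $\bar u+\bar u_x$ to $[-j,j]$ and extend it with period $2j$. The result is $\bar u_j+\bar u_{j,x}$ for a unique periodic $\bar u_j$. Define $\bar v_j$ in the same way. Then $\|\bar u_j-\bar v_j\|_{H^1(-j,j)}\le\|\bar u-\bar v\|_{H^1(\mathbb R)}$.

The proof of (1.5) used $m$ only through the bounds $\int_i^{i+1}(\bar u+\bar u_x)^2\le2m^2$, $i\in\mathbb Z$, and these are preserved. So (1.5) holds for $u_j,v_j$.

The corresponding solutions of (2.1) are bounded in $\mathcal X$ on bounded time intervals. On bounded sets of $\mathcal X$, the vector field is Lipschitz also for the weaker norm
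$$\sup_ie^{-|i|/2}\big(\|e^{-\xi/2}\chi\|_{L^2(i,i+1)}+\|e^{\xi/2}\phi\|_{L^2(i,i+1)}\big),$$
because $e^{-\xi}A$ and $e^\xi N$ are convolutions against $e^{-|\xi|}$ on a half-line. The data converge in this norm. Hence $(y_j,U_j)\to(y,U)$ and $u_j(t)\to u(t)$ locally uniformly, and likewise for $v_j$. Fatou's lemma concludes the proof. ∎

We do not know whether the Corollary remains true with uniformly local norms on both sides.

## 6 - Optimality

**Proof of Theorem 3. 1.** For $\lambda$ near $1$, take $v(t,x)=\lambda\varphi(x-\lambda t)$. As $\lambda\to1$,
$$\frac{\|u(t)-v(t)\|_{L^1}}{|\lambda-1|}\to\|\varphi-t\varphi'\|_{L^1}\ge\max\big\{\|\varphi\|_{L^1},\,t\|\varphi'\|_{L^1}\big\},$$
since $\varphi$ is even and $\varphi'$ is odd. This is the first inequality in (1.7).

**2.** We recall the definition of $J(f,\tilde f)$ from [BF]. Let $\psi$ be an increasing map with $\psi(x+1)=\psi(x)+1$, absolutely continuous together with its inverse. Set
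$$\rho=1+f_x^2,\quad\tilde\rho=(1+\tilde f_x^2(\psi))\,\psi',\quad\vartheta=2\arctan f_x,\quad\tilde\vartheta=2\arctan\tilde f_x(\psi),$$
$$d=\min\big\{1,\;|x-\psi|+|f-\tilde f(\psi)|+|\vartheta-\tilde\vartheta|_*\big\},$$
where $|\cdot|_*$ is the distance on the circle. Then $J$ is the infimum over $\psi$ of
$$J^\psi=\int_0^1\big(d\,\min\{\rho,\tilde\rho\}+|\rho-\tilde\rho|\big)\,dx.$$

We claim that, if $|f_x|\le1$, then
$$\min\{1,\|f-\tilde f\|_{L^\infty}\}\le C\,J(f,\tilde f).\tag{6.1}$$
Indeed,
$$(x-\psi)'=\rho\cos^2\tfrac\vartheta2-\tilde\rho\cos^2\tfrac{\tilde\vartheta}2,\qquad(f-\tilde f(\psi))'=\tfrac12(\rho\sin\vartheta-\tilde\rho\sin\tilde\vartheta),$$
and both have $L^1$ norm at most $CJ^\psi$. Since $\rho\ge1$, we also have $\int_0^1d\le J^\psi$. If $J^\psi<1$, it follows that $x-\psi$ and $f-\tilde f(\psi)$ are bounded by $CJ^\psi$ uniformly. As $f$ is Lipschitz, (6.1) follows.

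**3.** Let $\xi_0=\frac14$ and $\kappa=|\varphi'(\frac14)|$. Let $\bar v^\varepsilon-\varphi$ be the periodic hat function with slope $1$ on $[\xi_0,\xi_0+\varepsilon]$ and slope $-1$ on $[\xi_0+\varepsilon,\xi_0+2\varepsilon]$, vanishing elsewhere in $[0,1]$. Then $\bar v^\varepsilon\to\varphi$ in $H^1$. The choice $\psi(x)=x$ gives $J(\varphi,\bar v^\varepsilon)\le C\varepsilon$.

For the peakon, consider the linear system for $(\alpha,\beta)$ in (2.6) at $\xi=\xi_0$. Let $(\alpha_0,\beta_0)$ and $(\alpha_1,\beta_1)$ be its solutions with data $(1,\varphi'(\xi_0))$ and $(0,1)$. Their Wronskian is $\alpha_0\beta_1-\alpha_1\beta_0=1$.

The function $z=y(t,\xi_0)-t$ solves $\dot z=\varphi(z)-1$, and so remains in $]0,\frac14]$. Hence $(\ln\alpha_0^2)_t=\varphi'(z)\le-\kappa$, and
$$\frac{\alpha_1}{\alpha_0}(t)=\int_0^t\frac{ds}{2\alpha_0^2}\ge\frac{e^{\kappa t}-1}{2\kappa}.\tag{6.2}$$

**4.** Fix $t$ and let $\varepsilon\to0$. By continuous dependence in $\mathcal X_1$, the coefficient $U^2-\frac12(P_++P_-)$ for $v^\varepsilon$ converges uniformly to that of the peakon, which is continuous in $\xi$. On the two halves of $[\xi_0,\xi_0+2\varepsilon]$, the variables $(\alpha,\beta)$ of $v^\varepsilon$ are therefore $(\alpha_0\pm\alpha_1,\beta_0\pm\beta_1)+o(1)$.

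By (2.5), the image of this interval at time $t$ has length $2\varepsilon(\alpha_0^2+\alpha_1^2)+o(\varepsilon)$. The increment of $v^\varepsilon(t)$ across it is $2\varepsilon(\alpha_0\beta_0+\alpha_1\beta_1)+o(\varepsilon)$. On the same interval, $u(t)$ has slope $\beta_0/\alpha_0+o(1)$. The increment of $v^\varepsilon(t)-u(t)$ is thus $2\varepsilon\,\alpha_1/\alpha_0+o(\varepsilon)$, and (6.2) gives
$$\|u(t)-v^\varepsilon(t)\|_{L^\infty}\ge\varepsilon\,\frac{e^{\kappa t}-1}{2\kappa}-o(\varepsilon).$$
Together with (6.1) and $J(\varphi,\bar v^\varepsilon)\le C\varepsilon$, this proves the second inequality in (1.7). ∎

The last argument uses the compression of characteristics in front of the peak. The same mechanism drives the growth of slopes studied by Madiyeva and Pelinovsky [MP].
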